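\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\att}{\mathrm{att}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\parity}{\texttt{PARITY}}
\newcommand{\majority}{\texttt{MAJORITY}}
\newcommand{\palindromes}{\texttt{PALINDROMES}}

\title{Unique Hard Attention Transformers and AC$^0$:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of \citet{HAF22} that every language recognized by a \emph{generalized unique hard attention Transformer} (GUHAT) is in AC$^0$. The proof rests on one observation: any condition on a single activation value is a polynomial-size OR of ANDs of conditions of the same kind about the previous layer. It needs no normal form, no encoding of activation values or attention scores, and no circuits for comparison or selection. Over a binary alphabet, the same observation simulates $K$ layers with $K+1$ levels of AND and OR gates, which we show to be optimal.
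\end{abstract}

\section{Introduction}

Many of the known limitations of the Transformer architecture \citep{Vaswani17} concern \emph{unique hard attention}, in which a head reads only the leftmost position with the highest score. \citet{Hahn20} showed that such Transformers cannot recognize \parity, even if their activation values and component functions are arbitrary. \citet{HAF22} named this model GUHAT and proved that all of its languages have Boolean circuits of constant depth and polynomial size:
\[
\text{GUHAT} \subseteq \text{AC}^0 .
\]
Their circuits imitate the Transformer step by step. Activation values are written in binary, scores are computed and compared, and the winning value is routed to the next layer.

In this paper we prove the same theorem without having the circuit perform any of these steps. Call a condition on one activation value a \emph{test}. Acceptance is a test at the last layer, and a test at layer $0$ depends on one input symbol. To decide a test at any other layer, guess the query value, the winning positions, and the values found there. Once these are constants, ``position $j$ does not beat the winner'' is a condition on the value at $j$ alone, so it is a test at the previous layer. There are polynomially many guesses, and the theorem follows by substitution.

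Our main contribution is this proof, which consists of Lemma~\ref{lem:expand} and the paragraph proving Theorem~\ref{thm:main}. It covers the full model and uses only the definitions. Section~\ref{sec:prior} compares it with earlier arguments, of which the closest is that of \citet{BKLZ24}. As a by-product, we find the exact number of circuit levels needed to simulate $K$ layers, and deduce that each additional layer makes GUHAT more expressive.

\section{Preliminaries}

Throughout, $\Sigma$ is a finite alphabet and $\$ \notin \Sigma$ marks the end of a string. We write $[1..n]$ for $\{1,\dots,n\}$. Circuits receive the symbols of $\Sigma$ through a fixed injective code $\Sigma \to \{0,1\}^s$, where $s=\lceil \log_2(|\Sigma|+1)\rceil$. A \emph{literal} is an input bit or its negation.

\section{Circuit Complexity}

\subsection{Boolean Circuits}

Our circuits are acyclic, have one output, and are built from constants, NOT gates, and AND and OR gates of unbounded fan-in. An empty OR is $0$ and an empty AND is $1$. \emph{Size} counts all wires, and \emph{depth} counts the wires on a longest path from an input to the output.

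\begin{definition}
A language $L\subseteq\Sigma^*$ is in AC$^0$ if there are circuits, one for each string length, that decide membership in $L$ from the codes of the symbols, with depth bounded by a constant and size bounded by a polynomial in the length.
\end{definition}

\subsection{The Depth Hierarchy}

This subsection is needed only for the by-products. A circuit \emph{has $d$ levels} if its NOT gates are applied only to inputs and no path meets more than $d$ AND and OR gates. Let $S_{d,m}$ be the formula on $m^d$ distinct variables that is a complete $m$-ary tree of height $d$, with AND at the root and with AND and OR alternating along every path.

\begin{fact}[\citealp{Sipser83,Hastad86}]
\label{fact:sipser}
For each fixed $d\ge 2$, the functions $S_{d,m}$ are not computed by circuits with $d-1$ levels and size polynomial in $m$.
\end{fact}

\section{Hard Attention Transformers}

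\subsection{The GUHAT Model}

We use the model and notation of \citet{HAF22}.

\begin{definition}
A \emph{GUHAT $T$ with $K$ layers and $H$ heads} consists of an arbitrary set $\mathcal A$ of \emph{activation values} and, for $k\in[1..K]$ and $h\in[1..H]$, arbitrary functions
\begin{align*}
f &: (\Sigma\cup\{\$\})\times\mathbb N\times\mathbb N\to\mathcal A, &
f^{\att}_{k,h} &: \mathcal A\times\mathcal A\to\mathbb R,\\
f^{\act}_k &: \mathcal A^{H+1}\to\mathcal A, &
g &: \mathcal A\to\{0,1\}.
\end{align*}
\end{definition}

An input is a string $x_1\dots x_n\in\Sigma^{n-1}\$$. The value at position $i$ in layer $0$ is $y^{(0)}_i=f(x_i,i,n)$. In layer $k\ge1$, head $h$ at position $i$ \emph{attends to} the least $j\in[1..n]$ that maximizes the score $f^{\att}_{k,h}\bigl(y^{(k-1)}_i,y^{(k-1)}_j\bigr)$. If the heads at position $i$ attend to $j_1,\dots,j_H$, then
\[
y^{(k)}_i=f^{\act}_k\bigl(y^{(k-1)}_i,y^{(k-1)}_{j_1},\dots,y^{(k-1)}_{j_H}\bigr).
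\]
The input is accepted if $g\bigl(y^{(K)}_n\bigr)=1$, and $T$ \emph{recognizes} the set of $w\in\Sigma^*$ for which $w\$$ is accepted. The class of languages recognized in this way is also called GUHAT.

\subsection{Prior Proofs for These Models}
\label{sec:prior}

\citet{HAF22} first convert $T$ to an equivalent normal form in which values are nested tuples and scores are ranks. They then bound both by $O(\log n)$ bits, build truth-table circuits for scoring, comparison, and output, and add circuits that find the leftmost maximum and select its value. The depths of these stages add up to $11K+3$. \citet{LB25} sketch a version for the restricted model UHAT that counts the possible values directly, as we do, but keeps the binary codes and the circuits for scoring and comparison. The survey of \citet{KS26} also describes the step-by-step simulation.

\citet[Section~3]{BKLZ24} prove a TC$^0$ bound for UHAT on sequences of rational vectors. For each position they maintain a list of mutually exclusive cases, each paired with an affine expression for the activation value. A new case specifies a case for the query, a winning position, and a case for the winner. It requires, through a further disjunction, that every other position be in some case with a losing score. This costs three alternations per layer, and it can be adapted to GUHAT. The case split in Lemma~\ref{lem:expand} is essentially theirs. In related steps, \citet{YCA24} enumerate query values to make scores depend only on the attended position, and \citet{BK26} check guessed winners against losing positions within an approximation argument.

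The proofs above carry a representation of the activation values through the layers, either as bit strings or as lists of cases, and must update it correctly. Our simplification is to reason about \emph{all conditions} on an activation value instead. Having a given value, losing to a given score, and being accepted are then instances of one notion. No representation has to be maintained, and comparison and output need no constructions of their own.

\section{\palindromes\ as a Formula}

We first illustrate the method on a variant of an example from \citet{HAF22}. Let $f(\sigma,i,n)=(\sigma,i,n)$. In layer $1$, each position $j<n$ attends to $n-j$ and takes the value $0$ if the two symbols agree and $2$ if they differ. Position $n$ takes the value $1$. In layer $2$, each value serves as its own score, and the winning value is copied. The input is accepted if $y^{(2)}_n=1$, which happens exactly when $x_1\dots x_{n-1}$ is a palindrome.

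Now work backward from acceptance. Only position $n$ can supply the value $1$, and it wins when every earlier position scores less than $1$. Hence
\[
y^{(2)}_n=1
\iff \bigwedge_{j<n}\bigl(y^{(1)}_j<1\bigr)
\iff \bigwedge_{j<n}\ \bigvee_{\sigma\in\Sigma}\bigl(x_j=\sigma\wedge x_{n-j}=\sigma\bigr).
\]
Each step replaces a condition on one value by conditions on single values in the layer below. We next show that this is always possible.

\section{An Expansion Lemma for GUHAT}

Fix a GUHAT $T$ and an input length $n\ge1$.

\begin{definition}
A \emph{layer-$k$ test} is a condition on the input of the form $y^{(k)}_i\in P$, where $i\in[1..n]$ and $P$ is any subset of $\mathcal A$.
\end{definition}

\begin{lemma}
\label{lem:expand}
For $k\in[1..K]$, every layer-$k$ test is equivalent to an OR of ANDs of layer-$(k-1)$ tests, with fan-in bounded by a polynomial in $n$ that depends only on $T$.
\end{lemma}

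\begin{proof}
Let $V_k$ be the set of values that occur in layer $k$, over all positions and all inputs of length $n$. Then $|V_0|\le(|\Sigma|+1)n$. Also $|V_k|\le|V_{k-1}|^{H+1}$, because each value in $V_k$ is $f^{\act}_k$ applied to $H+1$ values in $V_{k-1}$. As $K$ and $H$ are constants, all these sets have polynomial size.

Consider the test $y^{(k)}_i\in P$, and abbreviate $y^{(k-1)}_j$ to $y_j$ and $f^{\att}_{k,h}$ to $a_h$. A \emph{guess} consists of values $u,v_1,\dots,v_H\in V_{k-1}$ and positions $j_1,\dots,j_H\in[1..n]$. It is \emph{right} on an input if $y_i=u$ and each head $h$ at position $i$ attends to $j_h$ and finds $v_h$ there. By the definition of attention, this holds exactly when $y_i=u$ and, for all $h\in[1..H]$ and $j\in[1..n]$,
\begin{equation}
\label{eq:check}
\begin{cases}
a_h(u,y_j)<a_h(u,v_h) & \text{if } j<j_h,\\
y_j=v_h & \text{if } j=j_h,\\
a_h(u,y_j)\le a_h(u,v_h) & \text{if } j>j_h.
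\end{cases}
\end{equation}
For a fixed guess, each of these $Hn+1$ conditions depends on just one of $y_1,\dots,y_n$, so it is a layer-$(k-1)$ test.

Every input has exactly one right guess, and for that guess $y^{(k)}_i=f^{\act}_k(u,v_1,\dots,v_H)$. Thus $y^{(k)}_i\in P$ if and only if some guess with $f^{\act}_k(u,v_1,\dots,v_H)\in P$ is right. This is an OR of at most $n^H|V_{k-1}|^{H+1}$ ANDs of $Hn+1$ tests each.
\end{proof}

\section{From Tests to Circuits}

\begin{theorem}[\citealp{HAF22}]
\label{thm:main}
$\mathrm{GUHAT}\subseteq\mathrm{AC}^0$.
\end{theorem}

\begin{proof}
Acceptance by $T$ on inputs of length $n$ is the layer-$K$ test $y^{(K)}_n\in g^{-1}(1)$. Expand it by Lemma~\ref{lem:expand}, then expand the resulting tests, and so on for $K$ rounds. This gives a formula over layer-$0$ tests with depth at most $2K$ and polynomial fan-in, and hence polynomial size. A layer-$0$ test at position $n$ is a constant, since $x_n=\$$. At a position $i<n$, it says that $x_i$ lies in a fixed subset of $\Sigma$, which is an OR of at most $|\Sigma|$ ANDs of $s$ literals. We obtain a circuit of polynomial size and depth at most $2K+3$ that decides the language of $T$ on $\Sigma^{n-1}$.
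\end{proof}

The future and past masking that \citet{HAF22} allow in UHAT is covered as well: let $j_h$ and $j$ in \eqref{eq:check} range over the positions visible from $i$.

This completes the proof of the main theorem. In the rest of the section we sharpen the depth bound. We take $\Sigma=\{0,1\}$ and let circuits read the symbols directly as bits.

\begin{corollary}
\label{cor:levels}
A binary language recognized by a GUHAT with $K\ge1$ layers has polynomial-size circuits with $K+1$ levels.
\end{corollary}

\begin{proof}
We show by induction on $k\ge1$ that every layer-$k$ test has a circuit with $k+1$ levels, an OR at the output, and size bounded by a polynomial depending only on $T$ and $k$. For $k=1$ this is Lemma~\ref{lem:expand}, since layer-$0$ tests are now literals or constants.

Let $k>1$. The negation of a test is a test, obtained by complementing $P$. By the induction hypothesis and De Morgan's laws, every layer-$(k-1)$ test therefore has a polynomial-size circuit with $k$ levels and an AND at the output. Substitute these circuits into Lemma~\ref{lem:expand} and merge their output gates into the ANDs above them. The result has $k+1$ levels and polynomial size.
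\end{proof}

\begin{proposition}
\label{prop:tight}
For every $K\ge1$, some binary language is recognized by a GUHAT with $K$ layers and two heads but has no polynomial-size circuits with $K$ levels.
\end{proposition}

\begin{proof}
The formula $S_{K+1,m}$ is the AND of $m$ copies, on disjoint variables, of a formula $F_m$ of height $K$. Define
\[
L_K=\bigl\{\,bz \;:\; b\in\{0,1\},\ m\ge2,\ z\in\{0,1\}^{m^K},\ F_m(z)\ne b\,\bigr\}.
\]

To recognize $L_K$, use activation values $(x_i,i,n,c)$. The first three components never change, and the bit $c$ is initially $1$ exactly when $x_i=1$. The output function rejects unless $n=m^K+2$ for some $m\ge2$, and in that case returns $c$. For such $n$, the variables of $F_m$ occupy positions $2,\dots,n-1$. For each $k$, assign distinct positions to the gates of height $k$, placing the root at $n$.

In layer $k$, consider the position of a gate $G$ of height $k$. Its first head scores the position of each child of $G$ by that child's bit $c$ if $G$ is an OR, and by $1-c$ if $G$ is an AND. All other positions score $-1$. The bit retrieved is then the value of $G$, and it becomes the new $c$. Positions with no gate of height $k$ keep their bits. The second head uses constant scores, so it attends to position $1$ and reads $b$. In layer $K$ only, $b$ is added to the new bit modulo $2$. This Transformer recognizes $L_K$.

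Suppose that $L_K$ has polynomial-size circuits with $K$ levels, and take the circuit for length $m^K+1$. If its output gate is an AND, set $b=0$. If it is an OR, set $b=1$ and negate the circuit by De Morgan's laws. Either way we get a circuit for $F_m$ with $K$ levels and an AND at the output. Merging the output gates of $m$ copies gives a polynomial-size circuit for $S_{K+1,m}$ with $K$ levels, contrary to Fact~\ref{fact:sipser}.
\end{proof}

Combining Corollary~\ref{cor:levels} with Proposition~\ref{prop:tight} gives a strict hierarchy.

\begin{corollary}
\label{cor:hierarchy}
For every $K\ge1$, the language $L_{K+1}$ is recognized by a GUHAT with $K+1$ layers, but by no GUHAT with $K$ layers, whatever its number of heads.
\end{corollary}

\section{Discussion and Conclusions}

We have derived the inclusion of GUHAT in AC$^0$ by expanding conditions on single activation values, one layer at a time. Its known consequences follow as before. For example, \parity\ and \majority\ are not in GUHAT, since they are not in AC$^0$ \citep{FSS84}. Corollary~\ref{cor:hierarchy} sharpens a result of \citet{Ryvkin25}, who shows that for each $K$ some larger number of layers makes GUHAT more expressive. \citet{YCA24} prove a related hierarchy for masked Transformers with finitely many activation values.

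The proof uses the uniqueness of attention to keep the guesses few: what a head reads is described by one position and one value. With averaging hard attention, the same kind of guess would have to name a set of winning positions, and there are exponentially many such sets. This obstacle is unavoidable, since that model recognizes \majority\ \citep{PMB19}.

Although the number of levels in our simulation is optimal, we make no such claim about size. The degree of our polynomial bound grows like $(H+1)^K$. Must the degree grow exponentially in $K$ for every constant-depth simulation of GUHAT?

\end{document}
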